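\documentclass{article}

\usepackage{amsmath, mathrsfs, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}
\newcommand{\sL}{\mathscr{L}}

\begin{document}
\title{$\Sigma^1_1$-complete classes of representable posets and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A poset is $(\omega,C)$-representable if it has a representation by sets in which finite meets are intersections and arbitrary joins are unions. It is $(C,C)$-representable if arbitrary meets can be preserved as well. We show that every existential second order property, of structures of any cardinality, reduces by an explicit interpretation to each of these properties of posets, to $(\omega,C)$-representability of Heyting algebras, and to $(C,C)$-representability of distributive lattices. So none of these classes can be axiomatized in any logic $\sL_{\infty\lambda}$, and a L\"owenheim--Skolem theorem for non-representability is equivalent to the existence of a supercompact cardinal.
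\end{abstract}

\section{Introduction}
The theorems of Stone and Birkhoff let us treat Boolean algebras and distributive lattices as families of sets, with finite joins and meets given by union and intersection. When the same can be done for infinite joins and meets is a question with a long history (see e.g. \cite{BirFri48,ChaHor62}). For Boolean algebras the answer is simple. A representation preserving all joins exists exactly when the algebra is atomic \cite{Abi71,HirHod97}. One would like a comparable intrinsic criterion for lattices and posets.

Several results show that first order logic is not always adequate for this. Egrot and Hirsch \cite{EgrHir12} observed that the rational unit interval is $(C,C)$-representable while the real one is not, so the $(C,C)$-representable lattices are not an elementary class. They conjectured that the same is true of the $(\omega,C)$-representable lattices. Egrot \cite{Egr17} proved the corresponding statement for posets, by exhibiting a poset with no $(\omega,C)$-representation whose ultrapower has one. On the other side, all these classes are pseudoelementary \cite{EgrHir12,Egr16}.

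There is a great deal of room between these bounds. Many classes that are not elementary have perfectly good descriptions, for example by a chain condition, an infinitary law, or a game. The results above leave open whether representability has a description of this kind.

Our main result, theorem \ref{T:main}, closes the gap by showing that representability is as complicated as any existential second order ($\Sigma^1_1$) property. Given a $\Sigma^1_1$ sentence $\Phi$, we define uniformly in each structure $A$ a poset $P(A)$, a Heyting algebra $H(A)$ and a distributive lattice $L(A)$ so that
\begin{align*}
A\models\Phi &\iff P(A)\text{ is $(\omega,C)$-representable}\iff P(A)\text{ is $(C,C)$-representable}\\
&\iff H(A)\text{ is $(\omega,C)$-representable}\iff L(A)\text{ is $(C,C)$-representable}.
\end{align*}
There is no restriction on the size of $A$. Any criterion for representability in one of these classes therefore translates into a criterion for every $\Sigma^1_1$ property.

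We deduce that none of the classes is axiomatizable in any $\sL_{\infty\lambda}$, that there are explicit lattices whose representability is equivalent to the continuum hypothesis, and that non-representability reflects to small subalgebras precisely in the presence of a supercompact cardinal. The countable case shows that the countable $(\omega,C)$-representable Heyting algebras form a complete analytic set, which implies the conjecture mentioned above. We also find that the \emph{first order theory} of the $(\omega,C)$-representable lattices is finitely axiomatizable, while for posets it needs unboundedly many quantifier alternations.

The nearest precedent is Van Alten's theorem that representability of finite posets is NP-complete \cite{VanA16}, and our poset construction shares with it the idea of reducing from a satisfiability problem. That idea is not enough for lattices, as all finite distributive lattices are representable. Most of our work lies in controlling the infinite joins and meets that appear, unasked for, in an infinite lattice.

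Section \ref{S:basic} fixes terminology. Section \ref{S:G} states the main theorem and reduces it to a problem about graphs, and sections \ref{S:P}--\ref{S:L} contain the three constructions. Consequences are drawn in the last two sections, and collected in a table at the end. We work in ZFC, and refer to \cite{ChaKei90} for model theory.

\section{Poset representations}\label{S:basic}
We write $p^\uparrow$ and $p^\downarrow$ for the sets of elements above and below $p$. Following \cite{Egr16}, each of $\alpha$ and $\beta$ is either a cardinal greater than $2$ or the symbol $C$, which we treat as being larger than every cardinal. Meets and joins of the empty set are included throughout.

\begin{definition}[$(\alpha,\beta)$-representation]
An $(\alpha,\beta)$-\emph{representation} of a poset $Q$ is an order embedding $h\colon Q\to\wp(X)$, for some set $X$, that takes existing meets of fewer than $\alpha$ elements to intersections, and existing joins of fewer than $\beta$ elements to unions.
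\end{definition}

\begin{definition}[$(\alpha,\beta)$-filter]
An up-set $F$ of $Q$ is an $(\alpha,\beta)$-\emph{filter} if it is closed under existing meets of fewer than $\alpha$ elements, and $S\cap F\neq\emptyset$ whenever $|S|<\beta$ and $\bv S\in F$.
\end{definition}

\begin{theorem}[cf. {\cite[theorem 2.7]{Egr16}}]\label{T:rep}
$Q$ is $(\alpha,\beta)$-representable if and only if, whenever $p\not\leq q$, some $(\alpha,\beta)$-filter contains $p$ but not $q$.
\end{theorem}
\begin{proof}
A representation $h$ provides the filters $\{p:x\in h(p)\}$ for $x\in X$. Conversely, send $p$ to the set of $(\alpha,\beta)$-filters containing it.
\end{proof}

An up-set $F$ satisfies the condition on joins for $\beta=C$ if and only if no $a\in F$ is the join of $a^\downarrow\setminus F$. This is a first order statement about $(Q,F)$, as is its dual, and a separating family of filters can be coded by one ternary relation. So $(\alpha,C)$-representability is a $\Sigma^1_1$ property when $\alpha$ is finite or $C$, and it is pseudoelementary when $\alpha=\omega$ \cite{EgrHir12,Egr16}. For lattices there is no difference between $\alpha=3$ and $\alpha=\omega$.

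Our reductions are interpretations of the kind used in infinitary model theory (see e.g. \cite{HMM18}). The structures $A$ are non-empty and have a fixed finite relational signature.

\begin{definition}[Interpretation]
An \emph{interpretation} $\Gamma$ consists of a set of \emph{pieces}, an $\sL_{\omega_1\omega}$ formula $\delta_i(\bar x_i)$ for each piece $i$, and an $\sL_{\omega_1\omega}$ formula $\phi_{ij}(\bar x_i,\bar y_j)$ for each pair of pieces. The tuples of variables are finite and may be empty. The elements of the disjoint union of the sets $\delta_i(A)$ are called \emph{names}. We require that in every $A$ the $\phi_{ij}$ define a preorder on the names, and we write $\Gamma(A)$ for the associated poset. We say $\Gamma$ is \emph{first order} if it has finitely many pieces and its formulas are first order, and \emph{quantifier-free} if, in addition, they have no quantifiers.
\end{definition}

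\section{Reducing to graphs}\label{S:G}

\begin{theorem}\label{T:main}
For every $\Sigma^1_1$ sentence $\Phi$ there are
\begin{itemize}
\item a quantifier-free interpretation $P$, whose values have no $4$-element chains,
\item an interpretation $H$ with countably many pieces, whose values are Heyting algebras, and
\item an interpretation $L$ with $2^{\aleph_0}$ pieces, whose values are bounded distributive lattices,
\end{itemize}
such that for every structure $A$ the following are equivalent:
\begin{enumerate}
\item $A\models\Phi$,
\item $P(A)$ is $(C,C)$-representable,
\item $P(A)$ is $(3,C)$-representable,
\item $H(A)$ is $(\omega,C)$-representable,
\item $L(A)$ is $(C,C)$-representable.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{L:G} below turns (1) into a property of a graph defined in $A$. This property is equivalent to (2) and (3) by proposition \ref{P:P}, to (4) by proposition \ref{P:H}, and to (5) by propositions \ref{P:Lrep} and \ref{P:Lnot}. The constructions are interpretations of the stated kinds by the remark following the definition of $P$, and by lemmas \ref{L:Hdef} and \ref{L:Ldef}.
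\end{proof}

\begin{definition}[Transversal]
A \emph{partitioned graph} is a simple graph whose vertex set $V$ is partitioned into non-empty \emph{blocks}. A \emph{partial transversal} is a set with at most one vertex from each block, and a \emph{transversal} has exactly one from each. A set of vertices is \emph{independent} if no two of its members are adjacent.
\end{definition}

The next lemma is a version, for arbitrary structures, of the familiar reduction to satisfiability by interpretations (see \cite{Dah84} for finite structures).

\begin{lemma}\label{L:G}
Given $\Phi$, there is for each $A$ a partitioned graph $G(A)$, all of whose blocks have at least two vertices, that has an independent transversal if and only if $A\models\Phi$. Its vertices and blocks are tuples from $A$ of finitely many kinds, and these, along with adjacency and membership of blocks, are defined by quantifier-free formulas not depending on $A$.
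\end{lemma}
\begin{proof}
Put $\Phi$ in Skolem normal form $\exists\bar R\,\forall\bar x\,\exists\bar y\,\theta$, where $\bar R$ is a tuple of relation variables and $\theta$ is quantifier-free. Let $\psi_1,\ldots,\psi_k$ be the atomic subformulas of $\theta$ involving $\bar R$. We read a triple $(\bar a,\bar b,\epsilon)$, with $\epsilon\in\{0,1\}^k$, as giving the truth value $\epsilon_i$ to the statement $\psi_i(\bar a,\bar b)$. The triple is a vertex if it gives no statement two values, and if these values make $\theta(\bar a,\bar b)$ true in $A$. Two such vertices are adjacent if they give opposite values to some statement. For each $\bar a$ there is a block, consisting of the vertices that begin with $\bar a$ and two dummy vertices. There is one further block $\{z,z'\}$, and $z$ and $z'$ are adjacent to all the dummies. The claim about definability is clear.

Suppose $\bar R$ witnesses $\Phi$. For each $\bar a$ choose $\bar b$ with $\theta(\bar a,\bar b)$, and let $\epsilon$ record the actual truth values. These vertices and $z$ form an independent transversal. Conversely, an independent transversal contains $z$ or $z'$, and so contains no dummy. Its triples give consistent truth values to some statements, and any $\bar R$ agreeing with these values witnesses $\Phi$.
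\end{proof}

\section{Building $P$}\label{S:P}
Let $G$ be a partitioned graph with $V\neq\emptyset$ whose blocks have at least two vertices. The poset $P$ has three levels:
\begin{itemize}
\item $P_0$ consists of the edges of $G$, and elements $l_v,l'_v$ for each $v\in V$.
\item $P_1$ consists of the vertices of $G$, and four elements $p,p',q,q'$.
\item $P_2$ consists of the blocks of $G$, and elements $m_v,m'_v$ for each $v\in V$.
\end{itemize}
We put all of $P_0$ below all of $P_2$. The other strict inequalities are these:
\begin{itemize}
\item $p$ and $p'$ are below all of $P_2$, and $q$ and $q'$ are above all of $P_0$.
\item Each edge is below its two endpoints, and $l_v,l'_v$ are below $v$.
\item Each block is above its vertices, and $m_v,m'_v$ are above the vertices other than $v$ in the block of $v$.
\end{itemize}
When $G=G(A)$ this is a quantifier-free interpretation, with edges named by ordered pairs of adjacent vertices.

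\begin{lemma}\label{L:Pfilter}
Each block is the join of its vertices, and each edge is the meet of its endpoints. An up-set $F$ is a $(C,C)$-filter provided that
\begin{enumerate}
\item[(i)] each block in $F$ has a vertex in $F$, and
\item[(ii)] each edge with both endpoints in $F$ is in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
A block is the only upper bound of its vertices, and an edge is the only lower bound of its endpoints. For the second statement we list the joins and meets $x$ of sets $S$ with $x\notin S$. Here $x$ must be a vertex, an edge or a block, as every other element has an incomparable twin with the same strict upper and lower bounds.

Let $x=\bv S$. If $x$ is a vertex then $S\subseteq P_0$, so $m_x$ is an upper bound for $S$ that is not above $x$. If $x$ is an edge then $S=\emptyset$, but $P$ has no least element. So $x$ is a block. Moreover, $S$ contains each vertex $v$ of $x$, as otherwise $m_v$ is an upper bound for $S$. So (i) deals with all joins.

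Let $x=\bw S$. If $x$ is a vertex then $S\subseteq P_2$, so for $w\neq x$ the element $l_w$ is a lower bound for $S$ that is not below $x$. If $x$ is a block then $S=\emptyset$, but $P$ has no greatest element. So $x$ is an edge $\{v,w\}$. We have $v\in S$, as otherwise $l_w$ is a lower bound for $S$, and similarly $w\in S$. So (ii) deals with all meets.
\end{proof}

\begin{proposition}\label{P:P}
If $P$ is $(3,C)$-representable then $G$ has an independent transversal. If $G$ has an independent transversal then $P$ is $(C,C)$-representable.
\end{proposition}
\begin{proof}
A $(3,C)$-filter containing $p$ but not $q$ contains every block and no edge. So it contains a vertex of each block, and no two adjacent vertices. Choosing one of its vertices from each block proves the first statement.

Now let $I$ be an independent transversal, and let $x\not\leq y$. We use lemma \ref{L:Pfilter} to find a $(C,C)$-filter containing $x$ but not $y$.
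\begin{itemize}
\item If $x$ is a vertex or one of $q,q',m_v,m'_v$, take $x^\uparrow$.
\item If $x$ is a block, it has a vertex $v\not\leq y$. Take $v^\uparrow$.
\item If $y$ is a vertex or one of $p,p',l_v,l'_v$, take $P\setminus y^\downarrow$.
\item If $y$ is an edge, it has an endpoint $v$ with $x\not\leq v$. Take $P\setminus v^\downarrow$.
\end{itemize}
In the remaining case $x\in P_0\cup\{p,p'\}$ and $y\in P_2\cup\{q,q'\}$. As $x\not\leq y$, this forces $x\in\{p,p'\}$ and $y\in\{q,q'\}$, and we take $I\cup\{p,p'\}\cup P_2$.
\end{proof}

\section{Some properties of cones}\label{S:cones}
In $P$ the transversal is needed only to separate $p,p'$ from $q,q'$. In our lattices it will be needed for every separation, and we arrange this by repeating one pattern at each node of a tree.

In this section and the next two, $G$ is a partitioned graph with infinitely many blocks. For theorem \ref{T:main} we use $G(A)$ with countably many isolated vertices added, each in a block of its own. This does not affect the existence of an independent transversal. The vertices are now tuples from $A$ of countably many kinds, so quantifiers over vertices, finite sets of vertices, and finite sequences of such sets can be expressed in $\sL_{\omega_1\omega}$.

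Both lattices consist of subsets of a set $X$ of infinite sequences of \emph{letters}. A letter is a finite partial transversal, which in section \ref{S:L} also carries a sign. We use the following conventions:
\begin{itemize}
\item A \emph{node} is a finite sequence $\rho=(\rho_0,\ldots,\rho_{n-1})$ of letters. Its length is $|\rho|=n$, and $\rho|j$ is its initial segment of length $j$. Juxtaposition denotes concatenation.
\item The \emph{cone} $[\rho]$ is the set of members of $X$ extending $\rho$, and its length is $|\rho|$. Cones will always be non-empty.
\item A subset of $X$ is \emph{constant} on $Y\subseteq X$ if it contains $Y$ or is disjoint from $Y$.
\item $W$ always denotes a finite subset of $V$. A finite partial transversal is $W$-\emph{large} if it meets every block that $W$ meets.
\item $W$ is \emph{suitable} for $\rho$ if it includes each entry of $\rho$, and the number of blocks it meets exceeds the size of each entry.
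\end{itemize}
Any $W$ can be enlarged so that it is suitable for finitely many given nodes. If $W$ is suitable for $\rho$, then each $W$-large set has more elements than any entry of $\rho$. If $I$ is a transversal, we say something holds \emph{eventually in} $I$ if, for some finite $s_0\subseteq I$, it holds for all finite $s$ with $s_0\subseteq s\subseteq I$. For each $W$, the set $s$ is $W$-large eventually in $I$.

\begin{lemma}\label{L:glue}
Let $E$ be a set of at least two finite independent partial transversals. Suppose that, for all distinct $t,t'\in E$ and all $W$, some $W$-large member of $E$ includes $t\cup t'$. Then $\bigcup E$ is an independent transversal.
\end{lemma}
\begin{proof}
Any two vertices of $\bigcup E$ lie in a single member of $E$, and every block meets some member of $E$.
\end{proof}

\begin{definition}[Positive cone]
Let $R$ be a sublattice of $\wp(X)$ containing $\emptyset$ and $X$, and let $F$ be an $(\omega,C)$-filter of $R$. A cone is \emph{positive} (for $F$) if every member of $R$ that meets it is in $F$.
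\end{definition}

Note that $X\in F$, and that subcones of positive cones are positive.

\begin{lemma}\label{L:positive}
Suppose every non-empty difference of two members of $R$ contains a cone. Then every $a\in F$ contains a positive cone.
\end{lemma}
\begin{proof}
As $a$ is not the join of $a^\downarrow\setminus F$, this set has an upper bound $b\in R$ with $a\not\subseteq b$. Take a cone in $a\setminus b$. If $x\in R$ meets this cone then $x\cap a\not\subseteq b$, so $x\cap a\in F$, and so $x\in F$.
\end{proof}

\section{Building $H$}\label{S:H}
Here the letters are all the finite partial transversals, and $X$ is the set of all infinite sequences of letters. We allow letters that are not independent so that every letter has a $W$-large extension for every $W$. This is what will give us an implication.

\begin{definition}[Tame and admissible sets]
A set $a\subseteq X$ is \emph{tame} if there are $n$ and $W$ such that:
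\begin{enumerate}
\item[H1:] $a$ is a union of cones of length $n$.
\item[H2:] For each node $\tau$ and each $W$-large letter $s$, the set $a$ is constant on $\bigcup_{s'\supseteq s}[\tau s']$.
\end{enumerate}
It is \emph{admissible} if we also have:
\begin{enumerate}
\item[H3:] If $t$ is independent and $a$ meets $[\tau t]$, then $[\tau s]\subseteq a$ for all $W$-large $s\supseteq t$.
\end{enumerate}
\end{definition}

These conditions persist when $n$ and $W$ are enlarged. It follows that the tame sets form a field of sets, and that the admissible sets form a sublattice containing $\emptyset$ and $X$.

\begin{lemma}\label{L:interior}
Every tame set $e$ has a largest admissible subset $e^\circ$, with the same witnesses $n$ and $W$. So the admissible sets form a Heyting algebra, with $a\to b=((X\setminus a)\cup b)^\circ$.
\end{lemma}
\begin{proof}
Call $[\tau t]$ \emph{bad} if $t$ is independent and $[\tau s]\cap e=\emptyset$ for some $W$-large $s\supseteq t$. Let $e^\circ$ be $e$ with all the bad cones removed. We prove three sub-claims.
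\begin{enumerate}
\item ``$e^\circ$ is tame''\\
If $[\tau t]$ is bad then $[\tau]\not\subseteq e$. So bad cones of length greater than $n$ are disjoint from $e$, which gives H1. If $[\tau]$ lies in a bad cone then $e^\circ$ misses $[\tau]$, and H2 at $\tau$ is trivial. Otherwise, let $s$ be $W$-large with $[\tau s]\subseteq e$. The cone $[\tau s]$ is not bad, by H2 for $e$, and no proper subcone of it is bad, by our first observation. So $[\tau s]\subseteq e^\circ$. Thus $e^\circ$ agrees with $e$ on $[\tau s]$ for every $W$-large $s$, and H2 follows.
\item ``$e^\circ$ is admissible''\\
Suppose $t$ is independent and $e^\circ$ meets $[\tau t]$. Then $[\tau t]$ is not bad, and $[\tau]$ lies in no bad cone. So for $W$-large $s\supseteq t$ we have $[\tau s]\subseteq e$, and then $[\tau s]\subseteq e^\circ$ as in (1).
\item ``Every admissible $a\subseteq e$ is included in $e^\circ$''\\
Let $W'$ witness that $a$ is admissible. Suppose $a$ meets a cone $[\tau t]$ that is bad because of $s$. Extend $s$ to a $W'$-large letter $s'$. Then $[\tau s']\subseteq a$ by H3, while $[\tau s']\cap e=\emptyset$ by H2. This is a contradiction.\qedhere
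\end{enumerate}
\end{proof}

For a node $\rho$, and $W$ suitable for $\rho$, define
\[
g_W(\rho)=[\rho]\cup\bigcup\{[(\rho|j)s]: j<|\rho|,\ \rho_j\text{ is independent, and }s\supseteq\rho_j\text{ is $W$-large}\}.
\]

\begin{lemma}
$g_W(\rho)$ and $X\setminus[\rho]$ are admissible, with witnesses $|\rho|$ and $W$.
\end{lemma}
\begin{proof}
H1 is clear. Both sets are constant on $[\tau]$ unless $\tau=\rho|j$ for some $j<|\rho|$, so we need only check H2 and H3 for such $\tau$. Let $s$ be $W$-large. Then $s\neq\rho_j$, so $[\tau s]\subseteq X\setminus[\rho]$, which deals with this set. The set $g_W(\rho)$ contains $[\tau s]$ if $\rho_j$ is independent and $\rho_j\subseteq s$, and misses $[\tau s]$ otherwise. Extending $s$ does not change whether $\rho_j\subseteq s$, as $s$ already meets every block that $\rho_j$ meets. This gives H2. If $g_W(\rho)$ meets $[\tau t]$ then $\rho_j\subseteq t$, and this gives H3.
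\end{proof}

\begin{definition}[$H$]
$H$ is the Heyting subalgebra of the algebra of admissible sets generated by all the sets $g_W(\rho)$ and $X\setminus[\rho]$.
\end{definition}

By H1, every non-empty difference of members of $H$ contains a cone.

\begin{lemma}\label{L:Hdef}
$H$ is obtained from $A$ by an interpretation with countably many pieces.
\end{lemma}
\begin{proof}
We name an element by a Heyting term in the generators, together with lists of the vertices in the node $\rho$ and in a suitable $W$ for each generator. The piece records the term, the lengths of the lists and the kinds of the vertices, and what remains is a finite tuple from $A$. The greatest $|\rho|$ and the union of the sets $W$ are witnesses $n,W$ for all the subterms.

For nodes $\sigma$ of length at least $n$, the relation $[\sigma]\subseteq a$ between $\sigma$ and the name of $a$ is definable in $\sL_{\omega_1\omega}$, by induction on the term. This is clear for generators and Boolean operations. Quantifying over long extensions then defines $[\sigma]\cap a=\emptyset$ for all $\sigma$, so the description of $e^\circ$ in lemma \ref{L:interior} gives the step for $\to$. Inclusion between named sets is defined by one more quantifier over nodes.
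\end{proof}

\begin{proposition}\label{P:H}
If $G$ has an independent transversal then $H$ is $(\omega,C)$-representable. Otherwise $H$ has no $(\omega,C)$-filters at all.
\end{proposition}
\begin{proof}
Let $I$ be an independent transversal. For each node $\tau$ define
\[F_\tau=\{a\in H: a\text{ meets }[\tau t]\text{ for some finite }t\subseteq I\}.\]
By H3, we have $a\in F_\tau$ if and only if $[\tau s]\subseteq a$ eventually in $I$. So $F_\tau$ is an up-set closed under finite meets. Suppose $a=\bv S\in F_\tau$ and $S\cap F_\tau=\emptyset$. Choose a finite $s\subseteq I$ with $[\tau s]\subseteq a$. Then $X\setminus[\tau s]$ is an upper bound for $S$ in $H$ that is not above $a$, which is impossible. So $F_\tau$ is an $(\omega,C)$-filter. If $a\not\subseteq b$, we take a cone $[\tau]\subseteq a\setminus b$, and $F_\tau$ contains $a$ but not $b$. Now apply theorem \ref{T:rep}.

Conversely, let $F$ be an $(\omega,C)$-filter of $H$. There is a positive cone by lemma \ref{L:positive}, and all its subcones are positive. So there is a least $k$ such that two positive cones of length greater than $k$ have different entries in position $k$. All positive cones of length greater than $k$ then lie in one cone $[\tau]$ of length $k$. The set
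\[E=\{t:[\tau t]\text{ contains a positive cone}\}\]
has at least two elements. Let $t,t'\in E$ be distinct, and take positive cones $[\rho]\subseteq[\tau t]$ and $[\rho']\subseteq[\tau t']$. Given $W$, enlarge it so that it is suitable for $\rho$ and $\rho'$. Then $g_W(\rho)\cap g_W(\rho')$ is in $F$, so it contains a positive cone of length greater than $k$. This cone lies in $[\tau s]$ for some $s\in E$.

Since $g_W(\rho)$ meets $[\tau s]$, either $s=t$, or $t$ is independent and $s$ is a $W$-large extension of $t$. The same holds for $t'$. As $t$ and $t'$ are distinct and neither is $W$-large, the second alternative holds for both. So all members of $E$ are independent, and lemma \ref{L:glue} provides an independent transversal.
\end{proof}

\section{Building $L$}\label{S:L}
To preserve infinite meets as well, our filters must be approached by cones from both sides, and so we use two copies of each letter. Infinite paths through the tree could now give unwanted filters. We prevent this by including a chain indexed by real numbers. The idea that such a chain obstructs $(C,C)$-filters comes from the example of the real interval in \cite{EgrHir12}.

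In this section $s$ and $t$ range over the finite \emph{independent} partial transversals. We make the following definitions:
\begin{itemize}
\item There are two letters $t^-$ and $t^+$ for each $t$.
\item $X$ is the set of infinite sequences of letters in which each sign occurs infinitely often.
\item $s\sim t$ means that $s\cup t$ is a partial transversal (not necessarily independent).
\item For $W$ suitable for $\rho$, the set $u_W(\rho)$ is the union of $[\rho]$ and, for each $j<|\rho|$ with $\rho_j$ of form $t^-$, the cones
\[[(\rho|j)s^-]\text{ for $W$-large }s\supseteq t,\qquad\text{and}\qquad[(\rho|j)s^+]\text{ for }s\sim t.\]
\item $d_W(\rho)$ is defined in the same way with the signs exchanged. So it is the union of $[\rho]$ and, for each $j<|\rho|$ with $\rho_j$ of form $t^+$, the cones
\[[(\rho|j)s^+]\text{ for $W$-large }s\supseteq t,\qquad\text{and}\qquad[(\rho|j)s^-]\text{ for }s\sim t.\]
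\end{itemize}

Next we map $X$ into the real line. A \emph{shape} is a finite sequence of pairs $(k,\pm)$ with $k\in\omega$, and the shape of a node lists the sizes and signs of its entries. Let $N_k=[4^{-k-1},2\cdot4^{-k-1}]$, and let $f_{(k,\pm)}$ be the increasing affine map from $[-1,1]$ onto $\pm N_k$. The interval of the shape $(c_0,\ldots,c_{n-1})$ is the image of $[-1,1]$ under $f_{c_0}\circ\cdots\circ f_{c_{n-1}}$. We write $J_\rho$ for the interval of the shape of $\rho$.

Different shapes of the same length have disjoint intervals. The intervals $J_{\tau t^-}$ and $J_{\tau t^+}$ lie in $J_\tau$, strictly below and strictly above its midpoint respectively, and they approach the midpoint as $|t|$ grows. We continue with:
\begin{itemize}
\item $M$ is the countable set of midpoints of the intervals of all shapes.
\item For $\xi\in X$, the number $\pi(\xi)$ is the unique point of $\bigcap_n J_{\xi|n}$. Note that $\pi$ takes more than one value on every cone.
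\item $a_r=\{\xi\in X:\pi(\xi)>r\}$. We use this notation only for $r\in\mathbb{R}\setminus M$.
\end{itemize}

\begin{definition}[$L$]
$L$ is the sublattice of $\wp(X)$ generated by $\emptyset$, $X$ and all the sets $u_W(\rho)$, $X\setminus d_W(\rho)$ and $a_r$.
\end{definition}

\begin{lemma}\label{L:Lprops}
Every $a\in L$ has the following properties at every node $\tau$:
\begin{enumerate}
\item[L1:] If $a$ meets $[\tau t^-]$ and $s\sim t$, then $[\tau s^+]\subseteq a$.
\item[L2:] For some $W$, the set $a$ is constant on $[\tau s^-]\cup[\tau s^+]$ for each $W$-large $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both properties pass to finite unions and intersections, so we check the generators. For $a_r$, L1 holds because $J_{\tau t^-}$ lies below $J_{\tau s^+}$. As $r$ is not the midpoint of $J_\tau$, L2 holds whenever $W$ meets enough blocks.

The set $u_W(\rho)$ is constant on $[\tau]$ unless $\tau=\rho|j$ for some $j<|\rho|$, so consider such a $\tau$. If $\rho_j$ has sign $+$ then $u_W(\rho)\cap[\tau]\subseteq[\tau\rho_j]$, and both properties are clear. Let $\rho_j=t_0^-$. If $u_W(\rho)$ meets $[\tau t^-]$ then $t\supseteq t_0$, so $s\sim t$ implies $s\sim t_0$. This gives L1. For $W$-large $s$ we have $s\neq t_0$, and $s\sim t_0$ if and only if $s\supseteq t_0$. This gives L2.

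Finally, let $a^*$ be obtained from $X\setminus a$ by reversing every sign in every sequence. Then L1 and L2 hold for $a^*$ at all nodes if they do for $a$, since the contrapositive of L1 says that if $X\setminus a$ meets $[\tau s^+]$ and $s\sim t$, then $[\tau t^-]\subseteq X\setminus a$. The sets $X\setminus d_W(\rho)$ are exactly the sets of form $u_W(\rho')^*$, so we are done.
\end{proof}

\begin{lemma}\label{L:Ldef}
Every non-empty difference of members of $L$ contains a cone. Moreover, $L$ is obtained from $A$ by an interpretation with $2^{\aleph_0}$ pieces.
\end{lemma}
\begin{proof}
Write $a,b\in L$ as terms in finitely many generators. Call a node $\sigma$ \emph{decisive} if it is at least as long as each node $\rho$ occurring in these generators, and $J_\sigma$ contains none of the subscripts $r$ that occur. Each of the generators is then constant on $[\sigma]$.

Let $\xi\in a\setminus b$. Choose $n$, at least as large as each $|\rho|$, so that $\xi_n$ has sign $+$ and $J_{\xi|n}$ contains none of the subscripts except possibly $\pi(\xi)$. Let $\sigma=(\xi|n)\emptyset^-$. Then $J_\sigma$ lies in $J_{\xi|n}$ strictly below $\pi(\xi)$. So $\sigma$ is decisive, and each of the generators contains $[\sigma]$ if and only if it contains $\xi$. Thus $[\sigma]\subseteq a\setminus b$.

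We name elements by terms as in lemma \ref{L:Hdef}, but now the piece also records the signs and the real subscripts. We have shown that $a\not\subseteq b$ if and only if $[\sigma]\subseteq a\setminus b$ for some decisive $\sigma$. Whether $\sigma$ is decisive, and if so whether $[\sigma]\subseteq a_r$, depends only on its shape. For the other generators, containing $[\sigma]$ is a quantifier-free condition on the vertices involved. So $a\not\subseteq b$ is expressed by a countable disjunction of existential formulas.
\end{proof}

\begin{proposition}\label{P:Lrep}
If $G$ has an independent transversal $I$ then $L$ is $(C,C)$-representable.
\end{proposition}
\begin{proof}
For each node $\tau$ define
\[F_\tau=\{a\in L:[\tau s^-]\cup[\tau s^+]\subseteq a\text{ eventually in }I\}.\]
This is an up-set, and if $[\tau]\subseteq a\setminus b$ then it contains $a$ but not $b$. By lemma \ref{L:Ldef} and theorem \ref{T:rep} it suffices to show that $F_\tau$ is a $(C,C)$-filter, which we do in three steps.
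\begin{enumerate}
\item ``If $a$ meets $[\tau t^-]$ for some finite $t\subseteq I$ then $a\in F_\tau$. Otherwise $a$ misses $[\tau s^-]\cup[\tau s^+]$ eventually in $I$''\\
In the first case $a$ contains $[\tau s^+]$ for all finite $s\subseteq I$, by L1. In the second it misses $[\tau s^-]$ for all such $s$. In both cases L2 finishes the argument.

\item ``If $a=\bv S\in F_\tau$ then $S\cap F_\tau\neq\emptyset$''\\
Suppose not, and call a cone \emph{free} if it misses every member of $S$. By (1), $[\tau t^-]$ is free for each finite $t\subseteq I$. Also,
\begin{equation}\tag{$*$}
\text{if }i<|\tau|,\ \tau_i=t^+\text{ and }s\sim t,\text{ then }[(\tau|i)s^-]\text{ is free.}
\end{equation}
Indeed, by L1 a member of $S$ meeting this cone would contain $[\tau]$, and so would be in $F_\tau$.

Let $j\leq|\tau|$ be least such that $a$ meets a free cone $[\rho]$ with $\rho$ of form $(\tau|j)t_0^-$. There is such a $j$, as $j=|\tau|$ qualifies. Choose $W$ that is suitable for $\rho$ and witnesses L2 for $a$ at $\tau|i$ for all $i<j$.

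Suppose $i<j$ and $\tau_i=t^+$. By $(*)$ and the minimality of $j$, the set $a$ misses $[(\tau|i)s^-]$ for all $s\sim t$. If $s\supseteq t$ is $W$-large then $s\sim t$, so by L2 the set $a$ also misses $[(\tau|i)s^+]$. This shows that $a\cap d_W(\rho)\subseteq[\rho]$. The members of $S$ are subsets of $a$ that miss $[\rho]$, so $X\setminus d_W(\rho)$ is an upper bound for $S$. It is not above $a$, as $a$ meets $[\rho]$, and this is a contradiction.

\item ``If $S\subseteq F_\tau$ and $\bw S$ exists then $\bw S\in F_\tau$''\\
The map $a\mapsto a^*$ from the proof of lemma \ref{L:Lprops} is an order reversing bijection from $L$ to a lattice of sets $L^*$. The members of $L^*$ satisfy L1 and L2, and $L^*$ contains all the sets $X\setminus d_W(\rho)$. Nothing else was used in (1) and (2), so they hold for $L^*$. By (1), the image of $L\setminus F_\tau$ is the set $F_{\tau'}$ defined in $L^*$, where $\tau'$ is $\tau$ with its signs reversed. So (2) for $F_{\tau'}$ is the required statement.\qedhere
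\end{enumerate}
\end{proof}

\begin{proposition}\label{P:Lnot}
If $L$ has a $(C,C)$-filter $F$ then $G$ has an independent transversal.
\end{proposition}
\begin{proof}
We have $a_r=X$ for $r<-1$, and $a_r=\emptyset$ for $r>1$. So $r_0=\sup\{r:a_r\in F\}$ is a real number, with $a_r\in F$ for $r<r_0$ and $a_r\notin F$ for $r>r_0$. A positive cone misses $a_r$ for all $r>r_0$, so $\pi\leq r_0$ on every positive cone. Lemma \ref{L:positive} applies to $L$ by lemma \ref{L:Ldef}. Again we argue by sub-claims.
\begin{enumerate}
\item ``$r_0\in M$''\\
Suppose not, so that $a_{r_0}\in L$. This set is the union, and so the join, of the sets $a_r$ with $r>r_0$. Thus $a_{r_0}\notin F$. If $b\in L$ is a lower bound for the sets $a_r$ with $r<r_0$, then $\pi$ takes only the value $r_0$ on $b\setminus a_{r_0}$. So this difference contains no cone, and must be empty. Thus $a_{r_0}=\bw_{r<r_0}a_r\in F$, a contradiction.
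\end{enumerate}
So $r_0$ is the midpoint of the interval $J$ of some shape, of length $n$ say. Call $r$ \emph{close} if $r\in J\setminus M$ and $r<r_0$. Suppose $r$ is close and $\xi$ lies in a positive cone inside $a_r$. Then $r<\pi(\xi)\leq r_0$, so $J_{\xi|n}=J$ and $\xi_n$ has sign $-$. By lemma \ref{L:positive} there is such a $\xi$. Fix one, let $\tau=\xi|n$, and define the non-empty set
\[E=\{t:[\tau t^-]\text{ contains a positive cone}\}.\]
\begin{enumerate}
\setcounter{enumi}{1}
\item ``Let $[\rho]\subseteq[\tau t^-]$, let $W$ be suitable for $\rho$, and let $r$ be close. If $\eta$ lies in a positive cone inside $u_W(\rho)\cap a_r$, then $\eta\in[\tau s^-]$ for some $s\in E$, and either $s=t$ or $s$ is a $W$-large extension of $t$''\\
We know that $\eta|n$ has the same shape as $\tau$, and that $\eta_n$ has sign $-$. If a member of $u_W(\rho)$ first differs from $\rho$ in position $j$, then its entry there differs from $\rho_j$ in sign or in size. So $\eta|n=\tau$, and $\eta_n=s^-$ for some $s\in E$. The rest follows from the definition of $u_W(\rho)$.

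\item ``$E$ has at least two elements''\\
Take $t\in E$, a positive cone $[\rho]\subseteq[\tau t^-]$, a suitable $W$, and a close $r$ lying above $J_{\tau t^-}$. Then $u_W(\rho)\cap a_r$ is in $F$, so it contains a positive cone. As $a_r$ misses $[\tau t^-]$, the element $s\in E$ given by (2) is not $t$.

\item ``$\bigcup E$ is an independent transversal''\\
Let $t,t'\in E$ be distinct, with positive cones $[\rho]\subseteq[\tau t^-]$ and $[\rho']\subseteq[\tau t'^-]$. Given $W$, enlarge it so that it is suitable for $\rho$ and $\rho'$, and let $r$ be close. Then $u_W(\rho)\cap u_W(\rho')\cap a_r$ is in $F$, so it contains a positive cone. Applying (2) to one point of this cone gives the same $s\in E$ for $\rho$ and for $\rho'$. Since $t$ and $t'$ are distinct and neither is $W$-large, $s$ must be a $W$-large extension of both. Now use lemma \ref{L:glue}.\qedhere
\end{enumerate}
\end{proof}

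This completes the proof of theorem \ref{T:main}.

\section{First order theories}\label{S:FO}
Unlike $P$, the interpretation $H$ is not first order. We show here that this cannot be avoided, because the first order theory of the $(\omega,C)$-representable lattices is too simple.

\begin{theorem}\label{T:axioms}
A meet-semilattice is elementarily equivalent to an $(\omega,C)$-representable one if and only if it satisfies the following two first order sentences:
\begin{enumerate}
\item[A1:] If $z$ is the join of $\{x\leq z:x\wedge a\leq b\}$, then $z\wedge a\leq b$.
\item[A2:] If $a\not\leq b$, then there is $d$ with $a\not\leq d$ such that, for all $x,y\leq a$, if $x\wedge y\leq b$ then $x\leq d$ or $y\leq d$.
\end{enumerate}
Every $\omega$-saturated meet-semilattice satisfying them is $(\omega,C)$-representable.
\end{theorem}
\begin{proof}
Suppose $Q$ is $(\omega,C)$-representable. In A1, an $(\omega,C)$-filter containing $z\wedge a$ contains some $x$ with $x\wedge a\leq b$, and so contains $b$. Thus $z\wedge a\leq b$. For A2, take an $(\omega,C)$-filter $F$ containing $a$ but not $b$, and let $d$ be an upper bound for $a^\downarrow\setminus F$ with $a\not\leq d$.

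It remains to prove the last statement, as every structure has an $\omega$-saturated elementary extension. Fix $a\not\leq b$. Write $c\lhd d$ if $a\not\leq d$ and, for all $x,y\leq a$, if $x\wedge y\leq c$ then $x\leq d$ or $y\leq d$. Taking $x=y=a\wedge c$ shows that $c\lhd d$ implies $a\wedge c\leq d$. By A2 there are sequences $b\lhd b_1\lhd\cdots\lhd b_n$ of every finite length, and all their terms are above $a\wedge b$. Reading these backwards and using saturation, we obtain elements $d_0,d_1,\ldots$ above $a\wedge b$ with $d_{i+1}\lhd d_i$ for all $i$.

Let $F_i=\{x:x\wedge a\not\leq d_i\}$. This is an up-set containing $a$ but not $b$. If $z=\bv S$ and $S\cap F_i=\emptyset$, then $z$ is also the join of $z^\downarrow\setminus F_i$, so $z\notin F_i$ by A1. If $x,y\in F_i$ then $x\wedge y\in F_{i+1}$, and in particular $F_i\subseteq F_{i+1}$. So $\bigcup_iF_i$ is an $(\omega,C)$-filter containing $a$ but not $b$.
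\end{proof}

\begin{corollary}
In theorem \ref{T:main}, $H$ cannot in general be replaced by a first order interpretation whose values are meet-semilattices.
\end{corollary}
\begin{proof}
Let the signature be empty and let $\Phi$ say that the domain is infinite. Every $A$ is $\omega$-saturated, and so is its image under a first order interpretation. The translation of A1 and A2 would therefore be a first order sentence true in exactly the infinite sets, and there is no such sentence.
\end{proof}

For posets the situation is quite different.

\begin{theorem}
Let $2<\alpha\leq\omega$ or $\alpha=C$. There is no $n$ for which the first order theory of the $(\alpha,C)$-representable posets can be axiomatized by $\Pi_n$ sentences.
\end{theorem}
\begin{proof}
Craig and Vaught \cite{CraVau58} showed that if a recursively axiomatized theory in a finite signature has only infinite models, then its models are exactly those of some $\Sigma^1_1$ sentence. Let $\Phi$ be such a sentence for Peano arithmetic, written in a relational signature, and let $P$ be given by theorem \ref{T:main}.

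Suppose $T$ axiomatizes the theory in question. If $A\models\mathrm{PA}$ then $P(A)\models T$. Conversely, let $P(A)\models T$. The representation class is pseudoelementary, and so closed under ultraproducts. Hence $P(A)$ is elementarily equivalent to a member of the class, and by the Keisler--Shelah theorem some ultrapower $\prod_UP(A)\cong P(\prod_UA)$ is in the class. So $\prod_UA\models\mathrm{PA}$, and thus $A\models\mathrm{PA}$.

The translation of $T$ along $P$ therefore axiomatizes PA. As $P$ is quantifier-free, it translates $\Pi_n$ sentences to $\Pi_n$ sentences. But PA has no axiomatization of bounded quantifier complexity \cite{Rab61}.
\end{proof}

\section{Stronger logics}\label{S:strong}
Theorem \ref{T:main} applies to each of the following classes, and by order duality to their duals:
\begin{itemize}
\item[($\dagger$)] the $(\alpha,C)$-representable posets, for any $\alpha$; the $(\omega,C)$-representable Heyting algebras; the $(\omega,C)$-representable distributive lattices; the $(C,C)$-representable distributive lattices.
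\end{itemize}

\begin{theorem}
For no infinite cardinal $\lambda$ is any class in $(\dagger)$ closed under $\sL_{\infty\lambda}$-equivalence.
\end{theorem}
\begin{proof}
Let $\Phi$ say that a unary predicate has the same size as its complement. Let these sizes be $\lambda$ and $\lambda$ in $A$, and $\lambda$ and $\lambda^+$ in $B$. The partial isomorphisms of size less than $\lambda$ show that $A$ and $B$ are $\sL_{\infty\lambda}$-equivalent. Any interpretation $\Gamma$ translates $\sL_{\infty\lambda}$ sentences to $\sL_{\infty\lambda}$ sentences, as a block of existential quantifiers becomes a disjunction over the ways of assigning pieces to its variables. So $\Gamma(A)$ and $\Gamma(B)$ are $\sL_{\infty\lambda}$-equivalent. For the appropriate $\Gamma$ from theorem \ref{T:main}, only the first is in the class.
\end{proof}

For another example, let $A$ be $\mathbb{R}$ with a predicate for $\mathbb{N}$. Let $\Phi$ say that the domain has a linear order in which the predecessors of each point can be mapped injectively into the predicate. Then $A\models\Phi$ if and only if $2^{\aleph_0}=\aleph_1$. So the continuum hypothesis is equivalent to the $(\omega,C)$-representability of $H(A)$, and to the $(C,C)$-representability of $L(A)$.

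We can also say exactly when the failure of representability must be visible in small subalgebras. We use two results of Magidor \cite{Mag71}. First, if $\mu$ is supercompact, then every structure with fewer than $\mu$ symbols has a substructure of size less than $\mu$ satisfying the same second order sentences. Second, suppose that whenever a structure of finite signature satisfies a $\Pi^1_1$ sentence, so does one of its elementary substructures of size less than $\kappa$. Then some cardinal $\mu\leq\kappa$ is supercompact.

\begin{theorem}
Fix a class in $(\dagger)$ and a cardinal $\kappa>2^{\aleph_0}$. Call $Q$ a \emph{counterexample} if it is a poset, Heyting algebra or distributive lattice, as appropriate, that is not in the class. The following are equivalent:
\begin{enumerate}
\item There is a supercompact cardinal $\mu\leq\kappa$.
\item Whenever a counterexample is equipped with at most $2^{\aleph_0}$ finitary operations, some subalgebra of size less than $\kappa$ is a counterexample.
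\end{enumerate}
\end{theorem}
\begin{proof}
Being a counterexample is a second order property, so (1) implies (2) by the first result of Magidor.

Assume (2). Let $\Phi$ be $\Sigma^1_1$, let $A\models\neg\Phi$, and let $Q=\Gamma(A)$ be the counterexample given by theorem \ref{T:main}. Equip the two-sorted structure $(A,Q)$ with the following functions, of which there are at most $2^{\aleph_0}$:
\begin{itemize}
\item Skolem functions on $A$ for the first order formulas, and for the subformulas of the formulas of $\Gamma$ and their negations.
\item For each piece, the map taking a name to the element it names (and other tuples to a fixed element of $Q$).
\item Maps from $Q$ to $A$ giving the coordinates of a chosen name for each element.
\end{itemize}
The terms whose arguments and values lie in $Q$ give at most $2^{\aleph_0}$ operations on $Q$. Let $Q'$ be a subalgebra as in (2). The substructure it generates has form $(A',Q')$ with $|A'|<\kappa$. The Skolem functions ensure that $A'\preceq A$, and that the formulas of $\Gamma$ have the same meaning in $A'$ as in $A$. The other functions ensure that $Q'$ consists exactly of the elements with names in $A'$. So $Q'\cong\Gamma(A')$, and $A'\models\neg\Phi$ by theorem \ref{T:main}. The second result of Magidor now gives (1).
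\end{proof}

Finally we turn to countable structures, which we identify with their codes on the domain $\omega$. The $(\alpha,\beta)$-representable posets are an elementary class when $\alpha,\beta\leq\omega$ \cite{Egr16}, and not otherwise \cite{Egr17}. In all the other cases they are as far from being Borel as they can be.

\begin{theorem}
Suppose $\alpha>\omega$ or $\beta>\omega$, where $C$ is allowed. Then the countable $(\alpha,\beta)$-representable posets form an analytic set that is complete under Borel reductions. So do the countable $(\omega,C)$-representable Heyting algebras and lattices.
\end{theorem}
\begin{proof}
By duality assume $\beta>\omega$. For countable posets every parameter greater than $\omega$ can be replaced by $C$. Being an $(\alpha,C)$-filter is a Borel condition, by the remarks after theorem \ref{T:rep}, so the sets are analytic. The linear orders on $\omega$ that are not well-orders form a complete analytic set \cite[27.12]{Kec95}, and they are defined by a $\Sigma^1_1$ sentence. For $A$ with domain $\omega$, the corresponding $P(A)$ and $H(A)$ are countably infinite. Enumerating the names, and keeping the first name of each element, gives codes for them that are Borel functions of $A$. Now apply theorem \ref{T:main}.
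\end{proof}

The countable members of an elementary class form a Borel set. So in particular neither the $(\omega,C)$-representable lattices nor the $(C,\omega)$-representable lattices are an elementary class, as conjectured in \cite[conjecture 4.7]{EgrHir12}. That conjecture also concerns the intersection of these two classes, which our constructions do not address. Figure \ref{F:summary} collects the results.

\begin{figure}[ht]
\centering
{\small
\begin{tabular}{l|lll}
Class & Pieces & Countable members & First order theory\\ \hline
$(\omega,C)$ posets & finite & complete analytic & unbounded alternation\\
$(C,C)$ posets & finite & complete analytic & unbounded alternation\\
$(\omega,C)$ lattices & $\aleph_0$ & complete analytic & finitely axiomatizable\\
$(\omega,C)$ Heyting algebras & $\aleph_0$ & complete analytic & finitely axiomatizable\\
$(C,C)$ lattices & $2^{\aleph_0}$ & not considered here & not considered here
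\end{tabular}}
\caption{Representation classes to which every $\Sigma^1_1$ property reduces, with the number of pieces used in the reduction}
\label{F:summary}
\end{figure}

\end{document}
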